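\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\defin}{\textbf}
\newcommand{\ov}{\overline}
\newcommand{\cont}{\subseteq}
\newcommand{\emp}{\emptyset}

\title{The number of contractible edges in a $k$-connected graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Egawa proved that, for $k\ge4$, a $k$-connected graph $G$ with minimum degree at least $\lfloor 5k/4\rfloor$ has a contractible edge, and that no smaller degree is enough. We prove that such a graph has at least $|G|/2$ contractible edges, and at least $|G|$ of them if $k\notin\{7,11,15\}$. The second bound is sharp up to an additive constant depending on $k$, and it fails for $k=7$. This extends a theorem of Ando, Enomoto and Saito on $3$-connected graphs to every higher connectivity. The bounds come from an inequality for arbitrary $k$-connected graphs, which also shows that those without contractible edges have linearly many vertices of degree less than $\lfloor 5k/4\rfloor$. Finally, we show that for large $k$, in contrast with $k=3$, Egawa's condition does not provide a contractible edge that preserves a given $k$-connected minor.
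\end{abstract}
\maketitle

\section{Introduction}

All graphs in this paper are finite and simple, and $|G|$ is the number of vertices of $G$. We call $G$ \defin{$k$-connected} if $|G|>k$ and $G-X$ is connected for each set $X$ of fewer than $k$ vertices. An edge $e$ of a $k$-connected graph $G$ is \defin{contractible} if $G/e$ is again $k$-connected. Tutte~\cite{Tutte} showed that each $3$-connected graph other than $K_4$ has such an edge. In fact there are many of them.

\begin{theorem}[Ando, Enomoto and Saito~\cite{AES}]\label{aes}
A $3$-connected graph $G$ with $|G|\ge5$ has at least $|G|/2$ contractible edges.
\end{theorem}

Costalonga~\cite{Costalonga} generalized Theorem~\ref{aes} to contractions that keep a given $3$-connected minor. Here we generalize it to higher connectivity. For each $k\ge4$ there are infinitely many $k$-connected graphs with no contractible edge, and the exact degree condition that excludes them is known.

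\begin{theorem}[Egawa~\cite{Egawa}]\label{egawa}
For $k\ge4$, each $k$-connected graph with minimum degree at least $\lfloor 5k/4\rfloor$ has a contractible edge.
\end{theorem}

For $k=3$ this degree condition holds automatically, so it is the natural hypothesis for an extension of Theorem~\ref{aes}. We prove:

\begin{theorem}\label{main}
Let $k\ge4$ and let $G$ be a $k$-connected graph with minimum degree at least $\lfloor 5k/4\rfloor$. Then $G$ has at least $|G|/2$ contractible edges. If $k\notin\{7,11,15\}$, then $G$ has at least $|G|$ contractible edges.
\end{theorem}

So, apart from three values of $k$, raising the minimum degree from $\lfloor 5k/4\rfloor-1$ to $\lfloor 5k/4\rfloor$ raises the guaranteed number of contractible edges from $0$ to $|G|$. For each $k\ge4$, arbitrarily large graphs satisfy the hypothesis and have at most $|G|+2k^2$ contractible edges. For $k=7$ the bound $|G|$ is false. We do not know whether it holds for $k=11$ and $k=15$.

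The closest earlier results that we know are the following. Dean~\cite{Dean} proved that the contractible edges form a $2$-connected spanning subgraph when the minimum degree is at least $\lfloor 3k/2\rfloor$, which gives $|G|$ of them under that stronger hypothesis. Egawa, Enomoto and Saito~\cite{EES} gave a linear bound for triangle-free graphs. Ando and Egawa~\cite{AE} proved that a $4$-connected graph has at least as many contractible edges as vertices of degree greater than four, which contains the case $k=4$ of Theorem~\ref{main}. The degree-sum versions of Theorem~\ref{egawa} by Kriesell, Su and Yuan (see~\cite{Kriesell}) concern the existence of one contractible edge.

Theorem~\ref{main} is the case $\ell=0$ of a result that needs no degree condition:

\begin{theorem}\label{general}
Let $k\ge4$ and let $G$ be a $k$-connected graph with exactly $\ell$ vertices of degree less than $\lfloor 5k/4\rfloor$. Put $c=1$ if $k\in\{7,11,15\}$ and $c=2$ otherwise. Then the number of contractible edges of $G$ is at least
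\[
\frac c2\,\bigl(|G|-200k^4\ell\bigr).
\]
\end{theorem}

\begin{corollary}\label{critical}
For $k\ge4$, a $k$-connected graph $G$ with no contractible edge has at least $|G|/(200k^4)$ vertices of degree less than $\lfloor 5k/4\rfloor$.
\end{corollary}

For $4\le k\le7$ the vertices counted in Corollary~\ref{critical} are those of degree $k$. In these cases linear bounds with much better constants are known, proved separately for each $k$; see \cite{AKK,Kriesell,LYS}. We have not tried to optimize the factor $200k^4$.

In view of~\cite{Costalonga}, one may hope for a version of Theorem~\ref{main} that preserves a minor. For large $k$ there is none, even for a single edge.

\begin{theorem}\label{minor}
For each $k\ge44$, there are $k$-connected graphs $G$ and $H$ with $|G|-|H|$ arbitrarily large such that $G$ has minimum degree $\lfloor 5k/4\rfloor$ and an $H$-minor, but $G/e$ has no $H$-minor for any contractible edge $e$ of $G$.
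\end{theorem}

We use the method of fragments, and two of our ideas come from Mader~\cite{Mader} and Egawa~\cite{Egawa}. One is that a vertex lacking contractible edges is adjacent to a small fragment. The other is that the neighborhood of this fragment has no room for four disjoint sets with more than $k/4$ vertices each. To count edges, we show that the minimal small fragments lying in cuts come in families of one, two or three. Each family is incident with a quadratic number (in $k$) of contractible edges, and it accounts for only a linear number of vertices lacking them. The proof is self-contained and does not use Theorems~\ref{aes} and~\ref{egawa}. Theorem~\ref{general} is proved in Section~\ref{sec-proofs}. The examples and the proof of Theorem~\ref{minor} are in Section~\ref{sec-sharp}.

\section{Preliminaries}

Until the end of Section~\ref{sec-proofs}, let $k$, $G$, $\ell$ and $c$ be as in Theorem~\ref{general}. That theorem is trivial for $K_{k+1}$, so we assume $|G|\ge k+2$. We set
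\[
m:=\lfloor k/4\rfloor+1,\qquad\text{so that}\qquad m\ge2\quad\text{and}\quad 4m-4\le k\le 4m-1 .
\]
For $X\cont V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]:=X\cup N(X)$. We write $v$ for $\{v\}$. A vertex $v$ is \defin{low} if its degree is less than $\lfloor 5k/4\rfloor$, that is, if $|N[v]|<k+m$.

A \defin{cut} is a set $T$ of exactly $k$ vertices such that $G-T$ is disconnected. An edge is contractible if and only if no cut contains both of its endvertices. A \defin{side} of $T$ is the union of the vertex sets of some, but not all, components of $G-T$, and a \defin{fragment} is a side of some cut. If $F$ is a side of $T$, then $N(F)=T$, and $\ov F:=V(G)-N[F]$ is the \defin{opposite} side. Each nonempty set $X$ with $N[X]\ne V(G)$ satisfies $|N[X]|\ge k+|X|$, with equality exactly when $X$ is a fragment.

An \defin{$X$-cut} is a cut containing $X$. An \defin{$X$-fragment} is a side of an $X$-cut, and an \defin{$X$-end} is an inclusion-minimal $X$-fragment. The lemmas of this section are standard (see~\cite{Mader}), and we include their short proofs.

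\begin{lemma}\label{corner}
Let $E$ and $F$ be fragments with $E\cap F\ne\emp$.
\begin{enumerate}
\item[(a)] If $\ov E\cap\ov F\neq\emp$, then $E\cap F$ and $E\cup F$ are fragments and $N(E)\cap N(F)\cont N(E\cap F)$.
\item[(b)] If $\ov E\cap\ov F=\emp$, then $|N[E]\cap N[F]|=k+|E|-|\ov F|$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|N[E]\cap N[F]|+|N[E\cup F]|=2k+|E|+|F|$ and $N[E\cap F]\cont N[E]\cap N[F]$. In (a), $|N[E\cap F]|\ge k+|E\cap F|$ and $|N[E\cup F]|\ge k+|E\cup F|$. So both are equalities and $N[E\cap F]=N[E]\cap N[F]$. In (b), $|N[E\cup F]|=|G|=k+|F|+|\ov F|$.
\end{proof}

\begin{lemma}\label{basic}
Let $F$ be a fragment.
\begin{enumerate}
\item[(a)] If $X\cont N(F)$, then $|N(X)\cap F|\ge|X|$ or $F\cont N(X)$.
\item[(b)] If $v\in F$ is not low, then $|N[F]-N[v]|\le|F|-m$. In particular, $|F|\ge m$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $F-N(X)$ is nonempty, then it has at least $k$ neighbors, all in $(N(F)-X)\cup(N(X)\cap F)$. This gives (a). For (b), note that $N[v]\cont N[F]$ and $|N[F]|=k+|F|$.
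\end{proof}

\begin{lemma}\label{end}
Let $E$ be an $X$-end and let $T$ be an $X$-cut meeting $E$. Then $E\cont T$, or $\ov E\cont T$, or some side of $T$ is contained in $N(E)$.
\end{lemma}
\begin{proof}
Let $D$ be a side of $T$. If $E\cap D$ and $\ov E\cap\ov D$ were both nonempty, then $E\cap D$ would be an $X$-fragment properly contained in $E$, by Lemma~\ref{corner}(a). So one of these sets is empty. Similarly, one of $E\cap\ov D$ and $\ov E\cap D$ is empty. The four possibilities give $E\cont T$, $\ov E\cont T$, $D\cont N(E)$ or $\ov D\cont N(E)$.
\end{proof}

\section{Lemmas}

A fragment $A$ is \defin{small} if $|A|<2m$ and $N[A]$ contains no low vertex. A small fragment has at least $m$ vertices, and each fragment contained in it is small. Hence:
\begin{equation}\label{meet}
\text{two fragments contained in the same small fragment intersect.}
\end{equation}

\begin{lemma}\label{small}
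If a fragment $F$ meets a small fragment $A$, then $A\cap F$ and $A\cup F$ are fragments.
\end{lemma}
\begin{proof}
Otherwise $\ov A\cap\ov F=\emp$ by Lemma~\ref{corner}(a). Then $\ov F\cont N[A]$ has no low vertex, so $|\ov F|\ge m$. By Lemma~\ref{corner}(b), each $v\in A\cap F$ satisfies $|N[v]|\le k+|A|-|\ov F|<k+m$. So $v$ is low, a contradiction.
\end{proof}

A \defin{core} is an inclusion-minimal fragment that is small and is contained in some cut. For a core $A$, let $A^*$ be the union of all small fragments containing $A$. Two distinct cores are \defin{adjacent} if some edge joins them.

\begin{lemma}\label{core}
Let $A$ be a core.
\begin{enumerate}
\item[(a)] For each fragment $F$, the set $A$ is contained in one of $F$, $N(F)$ and $\ov F$.
\item[(b)] $A^*$ is a fragment, $N[A^*]$ has no low vertex, and each $A$-cut contains $A^*$.
\item[(c)] Each $A$-fragment has at least $m$ vertices in $N(A)$. So there are no four pairwise disjoint $A$-fragments.
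\item[(d)] If $B$ is another core, then $A^*\cap B^*=\emp$. If $B$ is adjacent to $A$, then $B^*\cont N(A')$ for each fragment $A'$ with $A\cont A'\cont A^*$.
\item[(e)] A small fragment $F$ contained in a cut contains exactly one core. If $F$ is an $A$-fragment, then this core is adjacent to $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{small} and the minimality of $A$, each fragment meeting $A$ contains $A$. This proves (a). In particular, distinct cores are disjoint and so, by~\eqref{meet}, a small fragment contains at most one core.

Repeated use of Lemma~\ref{small} shows that $A^*$ is a fragment, and clearly $N[A^*]$ has no low vertex. If a small fragment $A'\supseteq A$ met a side $F$ of an $A$-cut, then $A'\cap F$ and $A$ would contradict~\eqref{meet}. This proves (b).

Let $F$ be an $A$-fragment. By Lemma~\ref{basic}(a), $|N(A)\cap F|\ge|A|\ge m$ or $F\cont N(A)$. In the second case $F$ has no low vertex, so $|F|\ge m$. As $|N(A)|=k<4m$, we get (c).

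Suppose that small fragments $A'\supseteq A$ and $B'\supseteq B$ meet. Then $A'\cap B'$ is a fragment. It meets $B$ by~\eqref{meet}, so it contains $B$. Thus $A'$ contains two cores, which is impossible. So $A^*\cap B^*=\emp$. If $B$ is adjacent to $A$ and $A'$ is as in (d), then $B$ meets $N(A')$. Now (a) and (b), applied to $B$, give $B^*\cont N(A')$.

In (e), any minimal fragment $B\cont F$ is a core. If $F$ is an $A$-fragment, then $|B|+|N(A)\cap F|\ge2m>|F|$, so $B$ meets $N(A)$.
\end{proof}

From now on we use parts (a), (b) and (d) without reference. A core adjacent to $A$ is an $A$-fragment. So, by part (c), $A$ is adjacent to at most three cores, and
\begin{equation}\label{nothree}
\text{no cut contains a core $A$ and two cores adjacent to $A$,}
\end{equation}
since these two cores and two opposite sides of the cut would be four disjoint $A$-fragments. Two cores are \defin{partners} if they are adjacent and some cut contains both.

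Next we set aside the part of $G$ that is close to low vertices. A fragment is \defin{defective} if it induces a connected graph, has fewer than $2m$ vertices and is not small. Let $W$ be the union of the sets $N[F]$ over all defective fragments $F$. A core is \defin{regular} if it is not contained in $W$. Under the hypothesis of Theorem~\ref{main}, $W$ is empty and all cores are regular.

\begin{lemma}\label{W}
$|W|\le(3k/2)^4\ell$.
\end{lemma}
\begin{proof}
Let $F$ be defective and let $v\in F$. We claim that some path of length at most $3$ goes from $v$ to a low vertex and has all its other vertices in $F$. If each vertex of $F$ is within distance $2$ of $v$ in $G[F]$, this holds because $N[F]$ has a low vertex. Otherwise some $w$ is at distance exactly $3$ from $v$ in $G[F]$. Then $N[v]\cap F$ and $N[w]\cap F$ are disjoint, so one of them has fewer than $m$ vertices. Hence $v$ or $w$ is low, and the claim follows.

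Low vertices and vertices of defective fragments have degree at most $\Delta:=k+2m-2\le3k/2$. So each vertex of $W$ is the last vertex of a path of length at most $4$ that starts at a low vertex and whose other vertices have degree at most $\Delta$. At most $1+\sum_{i=0}^3\Delta(\Delta-1)^i\le\Delta^4$ vertices are reached in this way from each low vertex.
\end{proof}

If $A$ is a core, each component of an $A$-fragment is an $A$-fragment, and so has at least $m$ vertices. Thus an $A$-fragment with fewer than $2m$ vertices induces a connected graph. Hence:
\begin{equation}\label{regular}
\text{if $A$ is a regular core, each $A$-fragment with fewer than $2m$ vertices is small.}
\end{equation}

\begin{lemma}\label{inside}
Let $A$ be a regular core and let $F$ be an $A$-fragment contained in an $A$-cut $T$. Then $F$ is small and contains a partner of $A$.
\end{lemma}
\begin{proof}
By~\eqref{regular} and Lemma~\ref{core}(e), it suffices to show that $|F|<2m$. Suppose not, and let $D$ be a side of $T$. By Lemma~\ref{basic}(a), each of $D$ and $\ov D$ has at least $2m$ vertices in $N(F)$ or is contained in $N(F)$. In the latter case it has at least $m$ vertices in $N(F)$, by Lemma~\ref{core}(c). Since $N(F)$ also contains $A$ and $k<4m$, both $D$ and $\ov D$ are contained in $N(F)$. But then $T\supseteq A\cup F\cup\ov F$ has at least $m+2m+m$ vertices, a contradiction.
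\end{proof}

\begin{corollary}\label{crossed}
Let $A$ be a regular core, $E$ an $A$-end and $T$ an $A$-cut meeting $E$. Then $A$ has a partner $B$ for which one of the following holds:
\begin{enumerate}
\item[(i)] $B\cont E$;
\item[(ii)] $\ov E$ is small and $B\cont\ov E\cont T$;
\item[(iii)] $B\cont N(E)$ and $T\cont N[B^*]$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Lemma~\ref{inside} to each of the three outcomes of Lemma~\ref{end}. In the last one, a side $D$ of $T$ satisfies $B\cont D\cont B^*$, so $T=N(D)\cont N[B^*]$.
\end{proof}

\begin{lemma}\label{two}
Let $B$ and $C$ be distinct partners of a regular core $A$.
\begin{enumerate}
\item[(a)] If $D$ is an $(A\cup C)$-fragment containing $B$ and $E$ is an $(A\cup B)$-fragment containing $C$, then $D$ or $E$ is small.
\item[(b)] $B$ and $C$ are partners, and $A$ has no third partner.
\end{enumerate}
\end{lemma}
\begin{proof}
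Let $D$ and $E$ be as in (a). By Lemma~\ref{core}(c), any two $A$-fragments avoiding $B\cup C$ intersect. So $\ov D\cap\ov E\ne\emp$. If $D\cap E$ were nonempty, it would be an $A$-fragment avoiding $B\cup C\cup\ov D$, by Lemma~\ref{corner}(a). Hence $D\cap E=\emp$. Likewise $D\cap\ov E$ and $\ov D\cap E$ are not both nonempty, as they would be disjoint $A$-fragments avoiding $B\cup C$. By symmetry, assume that $D\cap\ov E=\emp$. Then $D\cont N(E)$, and $D$ is small by Lemma~\ref{inside}. This proves (a).

Fragments $D$ and $E$ as in (a) exist by~\eqref{nothree}. As above, we may assume that $D$ is a small $C$-fragment contained in a cut. By Lemma~\ref{core}(e), $B$ is adjacent to $C$. Both lie in the cut $N(A)$, so they are partners. A third partner of $A$ would also be adjacent to $B$, and then the cut $N(B)$ would contradict~\eqref{nothree}.
\end{proof}

We now count contractible edges. For a core $A$, let $Y_A$ be the union of all $A$-cuts, and let
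\[
R_A:=N[A^*]\cap Y_A\qquad\text{and}\qquad Z_A:=N[A^*]-Y_A .
\]
Then $A^*\cont R_A$, $Z_A\cont N(A^*)$ and $|R_A|=k+|A^*|-|Z_A|$. Since each cut meeting $A$ is an $A$-cut, \emph{all edges between $A$ and $Z_A$ are contractible}. For $F\cont V(G)$, let $d(A,F)$ be the average, over $v\in A$, of the number of neighbors of $v$ in $Z_A\cap F$. Let $d(A):=d(A,V(G))$. Lemma~\ref{basic}(b), applied to $A^*$, gives
\begin{equation}\label{dz}
|Z_A\cap F|-|A^*|+m\;\le\; d(A,F)\;\le\;|Z_A\cap F| .
\end{equation}

\begin{lemma}\label{clear}
If $A$ is a core and $F$ is an $A$-fragment disjoint from $Y_A$, then $d(A,F)\ge m$.
\end{lemma}
\begin{proof}
Note that $N(A)\cap F\cont Z_A$. If $|N(A)\cap F|\ge|A|$, then each vertex of $A$ has at least $m$ neighbors in $F$, by Lemma~\ref{basic}(b). Otherwise $F\cont N(A)$ by Lemma~\ref{basic}(a), and $m\le|F|<|A|$. By Lemma~\ref{basic}(b), each vertex of $F$ then has at least $|A|-|F|+m$ neighbors in $A$. So the number of edges between $A$ and $F$ is at least
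\[
|F|\,(|A|-|F|+m)=m|A|+(|F|-m)(|A|-|F|)\ge m|A|. \qedhere
\]
\end{proof}

When $A$ has a partner, there may be no $A$-fragment disjoint from $Y_A$. The next lemma finds contractible edges in this situation.

\begin{lemma}\label{pair}
Let $A$ and $B$ be regular cores that are partners, and let $F$ be an $(A\cup B)$-end containing no partner of $A$ or of $B$. Suppose that, for each partner $C\ne B$ of $A$, all $(A\cup C)$-cuts are contained in $N[B^*]$. Let
\[
\sigma:=|N(A^*)\cap F|,\qquad \tau:=|N(B^*)\cap F|,\qquad s:=|N(A^*)\cap N(B^*)\cap F| .
\]
Then:
\begin{enumerate}
\item[(a)] $\sigma,\tau\ge m$ and $\sigma+\tau-s\ge m+|A^*|$;
\item[(b)] $d(A,F)\ge m$ or $|Z_A\cap F|\ge\sigma-s$;
\item[(c)] $d(A,F)\ge2m-\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{core}(c) gives $\sigma,\tau\ge m$. The set $A^*\cup B^*\cont N(F)$ has $\sigma+\tau-s$ neighbors in $F$. So, by Lemma~\ref{basic}(a), in proving (a) we may assume that $F\cont N(A^*\cup B^*)$. Since $N(A^*)$ is a $B$-cut and $F$ contains no partner of $B$, Lemma~\ref{inside} gives a vertex $v\in F-N(A^*)$. It lies in $N(B^*)$, so it is not low. By Lemma~\ref{basic}(b), $|A^*|\le|F|-m=\sigma+\tau-s-m$. This proves (a).

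Let $E\cont F$ be an $A$-end. If $E$ is disjoint from $Y_A$, then (b) follows from Lemma~\ref{clear}. Otherwise, let $T$ be any $A$-cut meeting $E$. We claim that
\[
B\cont N(E)\qquad\text{and}\qquad T\cont N[B^*].
\]
Let $C$ be the partner of $A$ given by Corollary~\ref{crossed}. Outcome (i) is excluded by hypothesis. In outcome (iii), $C\cont N(E)\cont N[F]$, so $C\cont N(F)$. Then $C=B$ by~\eqref{nothree}, and the claim holds. In outcome (ii), $\ov F$ and $C$ lie in the small fragment $\ov E$, so $C$ meets $\ov F$ by~\eqref{meet}. Hence $C\ne B$. As $T$ is an $(A\cup C)$-cut, $T\cont N[B^*]$. Moreover $B$ avoids both $E$ and $\ov E\cont C^*$, so $B\cont N(E)$. This proves the claim.

By the claim, $E$ is an $(A\cup B)$-fragment, so $E=F$. As $T$ was arbitrary, $F\cap Y_A\cont N(B^*)$. Thus $|Z_A\cap F|\ge\sigma-s$, and (b) holds.

If $d(A,F)\ge m$, then (c) holds because $\tau\ge m$. Otherwise (b), \eqref{dz} and (a) give $d(A,F)\ge\sigma-s-|A^*|+m\ge2m-\tau$.
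\end{proof}

The last lemma of this section locates the vertices with few contractible edges. For a core $A$, define
\[
Q_A:=\begin{cases}A\cup(R_A-A^*)&\text{if $A$ is adjacent to some core,}\\ R_A&\text{otherwise.}\end{cases}
\]
In both cases $A\cont Q_A\cont R_A$.

\begin{lemma}\label{deficient}
If a vertex $x\notin W$ is incident with at most one contractible edge, then $x\in Q_A$ for some core $A$.
\end{lemma}
\begin{proof}
Some edge at $x$ is not contractible, so $x$ lies in a cut. Hence there are two disjoint $x$-ends. Each contains a neighbor of $x$, so one of them meets an $x$-cut. By Lemma~\ref{end}, some $x$-fragment $F$ is contained in an $x$-cut $T$. Choose $F$ with $|F|$ minimum. Then $G[F]$ is connected.

Each side $D$ of $T$ has at least $|F|$ vertices in $N(F)$. This follows from the choice of $F$ if $D\cont N(F)$, and from Lemma~\ref{basic}(a) otherwise. So $2|F|\le k<4m$. Since $x\in N(F)-W$, the fragment $F$ is small, and it contains a core $A$. Now $T$ is an $A$-cut and $x\in N(F)\cont N[A^*]$, so $x\in R_A$.

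Suppose that $x\notin Q_A$. Then $x\in A^*$ and $A$ is adjacent to a core $B$. So $x\in N(B^*)$, and $N(F)$ is a $B$-cut containing $x$. Thus $x\in R_B-B^*\cont Q_B$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec-proofs}

Consider the graph whose vertices are the cores, two of them being joined when they are partners. We call the vertex set of a component of this graph a \defin{family}. A family is \defin{regular} if all its members are. By Lemma~\ref{two}(b), no regular core is an inner vertex of a shortest path in this graph, and no regular core has three partners. Hence a regular family consists of at most three cores, any two of which are partners. Also, each member of a non-regular family is non-regular or has a non-regular partner.

We need three numerical inequalities:
\begin{equation}\label{numbers}
2m^2\ge c(k-m),\qquad 2m(5m-k)\ge c(4k-10m),\qquad m(6m-k)\ge c(3k-6m).
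\end{equation}
For fixed $m$ and $c$, they get stronger as $k$ grows. For $k=4m-2$ and $c=2$, the differences between their sides are $2(m-1)(m-2)$, $2(m^2-4m+8)$ and $2(m-2)(m-3)$, which are nonnegative. For $k=4m-1$ they read
\[
2m^2\ge c(3m-1),\qquad 2m^2+2m\ge c(6m-4),\qquad 2m^2+m\ge c(6m-3).
\]
These hold if $c=1$, and also if $c=2$ and $m\ge5$. As $m=2,3,4$ correspond to $k=7,11,15$, this proves~\eqref{numbers}.

The following lemma says that each regular family has enough contractible edges to make up for the vertices that Lemma~\ref{deficient} assigns to it.

\begin{lemma}\label{family}
Each regular family $\mathcal F$ satisfies
\[
\sum_{A\in\mathcal F}|A|\,d(A)\;\ge\; c\,\Bigl|\bigcup_{A\in\mathcal F}Q_A\Bigr| .
\]
\end{lemma}
\begin{proof}
\emph{Case 1: $\mathcal F=\{A\}$.} Take $A$-ends $F_1$ and $F_2$ in opposite sides of an $A$-cut. By Corollary~\ref{crossed}, both avoid $Y_A$. By Lemma~\ref{clear}, $|Z_A\cap F_i|\ge d(A,F_i)\ge m$ for $i=1,2$. So $d(A)\ge2m$.

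We check that $|Q_A|\le|A|+k-2m$. If $A$ is adjacent to a core, then $|Q_A|=|A|+k-|Z_A|$ and this is clear. Suppose that it is not. If $F_1$ and $F_2$ were both contained in the cut $N(A^*)$, then one of them would have fewer than $2m$ vertices, contradicting~\eqref{regular} and Lemma~\ref{core}(e). So, by Lemma~\ref{basic}(a), one of them has at least $|A^*|$ vertices in $N(A^*)$. Then $|Z_A|\ge|A^*|+m$ and $|Q_A|\le k-m\le|A|+k-2m$.

Since $|A|\ge m$ and $2m\ge c$, the first inequality in~\eqref{numbers} gives $2m|A|\ge c(|A|+k-2m)$, as required.

\smallskip
\emph{Case 2: $\mathcal F=\{A,B\}$.} Take $(A\cup B)$-ends $F_1$ and $F_2$ in opposite sides of an $(A\cup B)$-cut. Lemma~\ref{pair} applies to both. As $A\cont N(B^*)$, part (c) of that lemma gives
\[
d(A)\ge4m-|N(B^*)\cap(F_1\cup F_2)|\ge4m-(k-m)=5m-k.
\]
By symmetry, $d(B)\ge5m-k$. Both $R_A$ and $R_B$ contain $A^*\cup B^*$, so
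\[
|R_A\cup R_B|\le2k-|Z_A|-|Z_B|\le2k-d(A)-d(B)\le4k-10m.
\]
The second inequality in~\eqref{numbers} completes this case.

\smallskip
\emph{Case 3: $|\mathcal F|=3$.} Call a member of $\mathcal F$ \emph{wide} if it is contained in a fragment that is not small and whose neighborhood contains the other two members. By Lemma~\ref{two}(a), at most one member is wide. Write $\mathcal F=\{A,B,C\}$, where $A$ and $B$ are not wide. By~\eqref{nothree}, each $(A\cup C)$-cut has a side containing $B$, and this side is small. The same holds with $A$ and $B$ interchanged. Therefore:
\begin{equation}\label{narrow}
\text{all $(A\cup C)$-cuts lie in $N[B^*]$, and all $(B\cup C)$-cuts lie in $N[A^*]$.}
\end{equation}
By the third inequality in~\eqref{numbers}, it suffices to prove that
\begin{equation}\label{goal}
d(A)+d(B)+d(C)\ge6m-k\qquad\text{and}\qquad|R_A\cup R_B\cup R_C|\le3k-6m .
\end{equation}

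Let $S:=A^*\cup B^*\cup C^*$. The neighborhood of each of $A^*$, $B^*$ and $C^*$ is a cut containing the other two, so $S\cont R_A\cap R_B\cap R_C$. Let $F$ be an $(A\cup B)$-end contained in $\ov{C^*}$. By~\eqref{narrow}, Lemma~\ref{pair} applies to $F$, and it also applies with $A$ and $B$ interchanged. Let $\sigma$, $\tau$ and $s$ be as in that lemma. Then $m\le\sigma,\tau\le k-2m$, so $k\ge3m$. Moreover $\sigma+\tau-s\ge2m$ and
\begin{equation}\label{dAB}
d(A)\ge2m-\tau\ge4m-k,\qquad d(B)\ge2m-\sigma\ge4m-k .
\end{equation}
By Lemma~\ref{pair}(b), $|Z_A|\ge\min\{m,\sigma-s\}$ and $|Z_B|\ge\min\{m,\tau-s\}$. Each of the four combinations gives $|Z_A|+|Z_B|+s\ge2m$. Since $N(A^*)$ is a $B$-cut and $N(B^*)$ is an $A$-cut, the $s$ vertices of $N(A^*)\cap N(B^*)\cap F$ lie in $R_A\cap R_B$. Hence
\begin{equation}\label{RAB}
|R_A\cup R_B|\le|R_A|+|R_B|-|S|-s=2k-|C^*|-(|Z_A|+|Z_B|+s)\le2k-3m .
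\end{equation}

\emph{Case 3.1: $Y_C\cont N[A^*]\cup N[B^*]$.} As $N(C^*)$ is an $(A\cup B)$-cut, we have $N[C^*]\cont Y_A\cap Y_B$. So $R_C\cont R_A\cup R_B$, and the second part of~\eqref{goal} follows from~\eqref{RAB} and $k\ge3m$. Since $R_C$ avoids $F$,
\[
|R_C|\le|N[A^*]-F|+|N[B^*]-F|-|S|\le2k-\sigma-\tau-m .
\]
By~\eqref{dz}, $d(C)\ge k+m-|R_C|\ge2m-k+\sigma+\tau$. Together with~\eqref{dAB}, this gives the first part of~\eqref{goal}.

\emph{Case 3.2: some $C$-cut $T$ is not contained in $N[A^*]\cup N[B^*]$.} By~\eqref{narrow}, $T$ contains neither $A$ nor $B$. As these cores are adjacent, some side $D$ of $T$ contains both. Let $E\cont\ov D$ be a $C$-end. Then $\ov E$ contains both partners of $C$. In particular, $\ov E$ is not small. So no outcome of Corollary~\ref{crossed} can hold for $C$ and $E$, and $E$ avoids $Y_C$. By Lemma~\ref{clear}, $|Z_C|\ge d(C)\ge m$. Thus
\[
|R_C-S|=k-|A^*|-|B^*|-|Z_C|\le k-3m,
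\]
and~\eqref{RAB} gives the second part of~\eqref{goal}.

It remains to show that $d(A)+d(B)\ge5m-k$. If $d(A)\ge m$ or $d(B)\ge m$, this follows from~\eqref{dAB}. Otherwise, Lemma~\ref{pair}(b) and~\eqref{dz} give
\[
d(A)+d(B)\ge(\sigma-s-|A^*|+m)+(\tau-s-|B^*|+m)\ge4m-(s+|A^*|+|B^*|).
\]
In the present case $N[A^*\cup B^*]\neq V(G)$, so this set has at least $k+|A^*|+|B^*|$ vertices. Consequently $s+|S|\le|N[A^*]\cap N[B^*]|\le k$. So $s+|A^*|+|B^*|\le k-m$, and $d(A)+d(B)\ge5m-k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $W'$ be the union of $W$ and the sets $N[A^*]$ over all cores $A$ in non-regular families. The non-regular cores are disjoint subsets of $W$, so there are at most $|W|/m$ of them. Each is adjacent to at most three cores, so the non-regular families have at most $4|W|/m$ members in total. Each $A^*$ lies in a cut, so $|N[A^*]|\le2k<8m$. By Lemma~\ref{W},
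\[
|W'|\le33|W|\le200k^4\ell .
\]

Let $Q$ be the union of the sets $Q_A$ over all cores $A$ in regular families. Let $\gamma(v)$ be the number of contractible edges incident with $v$. The cores in regular families are disjoint subsets of $Q$, and each of them satisfies $\sum_{v\in A}\gamma(v)\ge|A|\,d(A)$. So Lemma~\ref{family} gives $\sum_{v\in Q}\gamma(v)\ge c|Q|$. By Lemma~\ref{deficient}, $\gamma(v)\ge2\ge c$ for each $v\notin Q\cup W'$. Therefore
\[
\sum_{v\in V(G)}\gamma(v)\ge c\,(|G|-|W'|)\ge c\,(|G|-200k^4\ell).
\]
The left side is twice the number of contractible edges.
\end{proof}

\section{Sharpness}\label{sec-sharp}

We keep the notation $m=\lfloor k/4\rfloor+1$. First we show that the coefficient $1$ in Theorem~\ref{main} cannot be increased for any $k\ge4$. Take vertices $1,\dots,n$, where $n\ge2k$, and join $i$ and $j$ when $0<|i-j|\le k$. Add two disjoint copies of $K_m$, one completely joined to $\{1,\dots,k\}$ and the other to $\{n-k+1,\dots,n\}$. The resulting graph $G$ has minimum degree $\lfloor5k/4\rfloor$. Each separating set contains $k$ consecutive integers, so $G$ is $k$-connected. Any $k$ consecutive integers in $\{1,\dots,n\}$ form a cut, so no edge $ij$ with $|i-j|<k$ is contractible. Thus $G$ has at most $n-k+2mk+m(m-1)\le|G|+2k^2$ contractible edges.

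For the next two examples, let $J$ be a non-complete, $j$-regular, $j$-connected graph. Replace each vertex by a copy of $K_q$ and each edge by all edges between the corresponding copies. Then add $r$ vertices, each adjacent to all other vertices. The resulting graph is $(jq+r)$-connected and has minimum degree $jq+r+q-1$. The neighborhood of each copy of $K_q$ is a separating set of size $jq+r$. So, for $k=jq+r$, each contractible edge comes from an edge of $J$ that lies in no triangle.

Let $J$ be the square of a long cycle, $q=\lfloor k/4\rfloor$ and $r=k-4q$. This gives the known $k$-connected graphs with minimum degree $\lfloor5k/4\rfloor-1$ and no contractible edge. So the degree bound in Theorem~\ref{main} cannot be lowered.

Now let $J$ be obtained from a $3$-connected cubic graph by replacing each vertex by a triangle, and let $q=2$ and $r=1$. We get a $7$-connected graph $G$ with minimum degree $8$ and at most $4\cdot|J|/2=|G|-1$ contractible edges. So $k=7$ must be excluded from the second part of Theorem~\ref{main}.

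\begin{proof}[Proof of Theorem~\ref{minor}]
Let $a:=\lfloor k/4\rfloor+3$. Since $k\ge44$, we have $a+2\le k-2a\le2a$. Let $H:=K_n$ with $n$ large, and call its vertices \emph{old}. Choose disjoint sets $U$, $P_1$ and $P_2$ of old vertices, where $|U|=k-2a$ and $P_t=\{p^t_1,\dots,p^t_a\}$. Write $U=U_1\cup U_2$, where each $U_t=\{u^t_1,\dots,u^t_a\}$ has $a$ elements and $u^1_i\neq u^2_j$ for $i\ne j$. Modify the graph as follows.
\begin{itemize}
\item Delete all edges inside $U$, and all edges $u^t_ip^t_j$ with $t\in\{1,2\}$ and $i\ne j$.
\item For $t=1,2$, add a new clique $A_t=\{v^t_1,\dots,v^t_a\}$. Join $v^t_i$ to all of $U$, and to $p^t_j$ and $v^{3-t}_j$ for all $j\ne i$.
\end{itemize}
Let $G$ be the result of any positive number of such modifications, made on disjoint sets of old vertices and leaving at least $k$ old vertices untouched. Then $|G|-|H|$ can be arbitrarily large. Contracting all edges $v^t_iu^t_i$ gives $K_n$. Each new vertex has degree $|U|+3(a-1)=\lfloor5k/4\rfloor$, and the old vertices have larger degree.

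The old vertices induce a $k$-connected graph. So, to see that $G$ is $k$-connected, it suffices to join each new vertex to the old ones by $k$ paths that share only their first vertex. For $v^1_1$, take its edges to $U\cup P_1$ and the path $v^1_1v^1_2p^1_1$. Take also its edges to $A_2$ and the path $v^1_1v^1_3v^2_1$, each extended by an edge $v^2_jp^2_{j+1}$, with indices modulo $a$. These are $|U|+2a=k$ paths. The other new vertices are treated in the same way.

Consider the branch sets of a $K_n$-minor of $G$. A connected set of new vertices has at most $k+2a<n-1$ neighbors. So each branch set contains an old vertex, and hence exactly one. Denote by $X(w)$ the branch set containing the old vertex $w$.

Fix one of the modifications and $t\in\{1,2\}$. All new neighbors of $p^t_j$ are in $A_t$. So, for $i\ne j$, one of $X(u^t_i)$ and $X(p^t_j)$ meets $A_t$. Thus the old vertices whose branch sets meet $A_t$ cover all edges of the graph formed by the pairs $u^t_ip^t_j$ with $i\ne j$. There are at most $a$ such vertices. That graph is connected, bipartite and $(a-1)$-regular, with $a(a-1)$ edges. So the cover has exactly $a$ vertices and meets each edge once, which means that it is $U_t$ or $P_t$.

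If the cover is $P_t$ for some $t$, then at least $|U|-a\ge2$ vertices of $U$ have singleton branch sets. This is impossible, because $U$ is independent in $G$. So the cover is $U_t$ for $t=1,2$. Then each $X(p^t_j)$ is a singleton, and each $X(u^t_i)$ contains exactly one vertex of $A_t$. That vertex is adjacent to all $p^t_j$ with $j\ne i$, so it is $v^t_i$.

We have shown that the branch sets cover $V(G)$. As $v^1_i$ and $v^2_i$ are not adjacent, the only edges inside branch sets are the edges $v^t_iu^t_i$. Hence, if $G/e$ has an $H$-minor, then $e$ is one of these edges. Both of its endvertices then lie in $N(A_{3-t})=A_t\cup U\cup P_{3-t}$, a separating set of size $k$. So $e$ is not contractible.
\end{proof}

\end{document}
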